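\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calR}{\mathcal R}
\newcommand{\den}{{\rm den}}

\begin{document}

\title{Holonomic sequences of linear height and $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the holonomic power series $\sum a_nz^n$ with algebraic coefficients whose Weil heights satisfy $h(a_n)=O(n)$. They are exactly those for which $\sum P(n)a_nz^n$ is a $G$-function for some non-zero polynomial $P$. More generally, after multiplication by a suitable polynomial, the joint height of the first $N$ terms of any holonomic sequence is controlled by the height of a single term, for a positive proportion of the terms. It follows that the existence of a height gap between $n$ and $n\log n$ is equivalent to the conjecture that Siegel's definition of $G$-functions agrees with the strict one. We also prove that the limit of a polynomial continued fraction with factorial reduction is a quotient of values of $G$-functions, and we disprove a conjecture of Ben David {\em et al.} on these continued fractions.
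\end{abstract}

\section{Introduction}

Let us first fix the terminology. A power series $f(z)=\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is {\em holonomic}, or D-finite, if it is annihilated by a non-zero operator in $\Qbar(z)[d/dz]$. The $a_n$ then lie in a number field and satisfy a linear recurrence with polynomial coefficients. A holonomic series is a {\em $G$-function} if, for some $C>0$ and all $n\ge0$:

\smallskip
$(i)$ every conjugate of $a_n$ has modulus at most $C^{n+1}$;

\smallskip
$(ii)$ the numbers $a_0,\ldots,a_n$ have a {\em common} denominator at most $C^{n+1}$.

\smallskip
\noindent In this case $\sum a_nz^n/n!$ is called an $E$-function. Write $h(x_1,\ldots,x_k)$ for the absolute logarithmic Weil height of the point $(1:x_1:\cdots:x_k)$. Together, $(i)$ and $(ii)$ say that $h(a_0,\ldots,a_N)=O(N)$. Siegel's original growth condition \cite{siegel} amounts to $h(a_0,\ldots,a_N)=o(N\log N)$, and we then speak of a $G$-function {\em in Siegel's sense}. The two notions are conjectured to coincide; see \cite[p.~715]{andre2} and \cite{lepetit}.

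\medskip

Bell, Nguyen and Zannier \cite{bnz1,bnz2} have studied the heights $h(a_n)$ of the {\em individual} coefficients, and they ask in \cite[\S4]{bnz2} for a classification of their possible growth. One always has $h(a_n)=O(n\log n)$, and $h(a_n)=o(\log n)$ forces $f$ to be rational \cite{bnz1}. If $f$ is not a polynomial and its radius of convergence is $0$ or $\infty$, then $h(a_n)\gg n\log n$ on a set of positive upper density \cite{bnz2}. If the $a_n$ are algebraic integers and $h(a_n)=o(n)$, then $f$ is rational \cite{bcnz}.

None of these results describes the series with $h(a_n)=O(n)$. The difficulty is that individual denominators of size $C^n$ only give, {\em a priori}, a common denominator of size $C^{N^2}$, whereas the theory of $G$-functions rests on condition $(ii)$. Our first result determines these series.

\begin{theo}\label{thlin}
Let $\sum a_nz^n\in\Qbar[[z]]$ be holonomic. The following assertions are equivalent.
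\begin{enumerate}
\item[$(i)$] We have $h(a_n)=O(n)$.
\item[$(ii)$] We have $h(a_n)=O(n)$ for $n$ in a set of density $1$.
\item[$(iii)$] There is a non-zero $P\in\Z[x]$ such that $\sum P(n)a_nz^n$ is a $G$-function.
\end{enumerate}
\end{theo}

The polynomial cannot be omitted. For $a_n=1/(n^2+1)$ we have $h(a_n)=O(\log n)$, but $h(a_0,\ldots,a_N)\sim N\log N$ by \cite{cilleruelo}. Theorem~\ref{thlin} says that this is the only kind of obstruction. It is a special case of the following statement, in which no growth assumption is made.

\begin{theo}\label{thmain}
Let $\sum a_nz^n\in\Qbar[[z]]$ be holonomic. There exist a non-zero $P\in\Z[x]$ and $C>0$ such that, with $b_n=P(n)a_n$ and for every $N\ge C$, the inequality
$$h(b_0,\ldots,b_N)\le C\big(N+h(a_n)\big)$$
holds for at least $N/C$ integers $n\in[0,N]$.
\end{theo}

For instance, if $h(a_n)$ is not $o(n\log n)$, then $h(a_n)\gg n\log n$ on a set of positive upper density, whatever the radius of convergence. For rational coefficients the proof also gives the order of magnitude of $h(b_0,\ldots,b_N)+N$ in terms of $p$-adic radii of convergence; see the end of \S\ref{secproof}.

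When the exponents at the origin are rational, the word ``common'' can be removed from the definition of $G$-functions and $E$-functions.

\begin{coro}\label{cordef}
Assume that $h(a_n)=O(n)$. If $\sum a_nz^n$ (resp. $\sum a_nz^n/n!$) satisfies a non-zero linear differential equation over $\Qbar(z)$ whose indicial polynomial at $0$ has only rational roots, then it is a $G$-function (resp. an $E$-function). This applies in particular if $0$ is an ordinary point.
\end{coro}

The analogy between a height gap above $n$ and Siegel's question is pointed out in \cite{bnz2,bcnz}. The two problems turn out to be the same.

\begin{coro}\label{corgap}
The following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] Every holonomic series with $h(a_n)=o(n\log n)$ satisfies $h(a_n)=O(n)$.
\item[$(ii)$] Every $G$-function in Siegel's sense is a $G$-function.
\end{enumerate}
\end{coro}

We prove neither assertion of Corollary~\ref{corgap}, so this part of the classification remains open.

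\medskip

Individual heights occur naturally for continued fractions. Let $\alpha,\beta\in\Q[x]$, with $\beta(n)\ne0$ for all integers $n\ge1$, and consider
\begin{equation}\label{eqcf}
\alpha(0)+\cfrac{\beta(1)}{\alpha(1)+\cfrac{\beta(2)}{\alpha(2)+\cdots}}\ .
\end{equation}
We assume that its convergents $p_n/q_n$ are finite for all large $n$. Following Elimelech {\em et al.} \cite{elimelech}, we say that \eqref{eqcf} has {\em factorial reduction} if the reduced numerators and denominators grow at most exponentially, that is, if $h(p_n/q_n)=O(n)$. Ap\'ery's continued fraction for $\zeta(3)$ is an example.

On the basis of extensive computations, it is conjectured in \cite{elimelech} that this property singles out the continued fractions that converge to ``mathematical constants''. Ben David {\em et al.} \cite[Conjecture~1.1]{bendavid} conjecture that, given $\beta$, factorial reduction occurs for some $\alpha$ if and only if $\beta$ is a product of two polynomials of equal degree in $\Q[x]$. We prove the following.

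\begin{theo}\label{thcf}
Assume that \eqref{eqcf} has factorial reduction.
\begin{enumerate}
\item[$(i)$] If it converges, its limit is of the form $F(1)/G(1)$, where $F$ and $G$ are $G$-functions with rational coefficients and radius of convergence $>1$.
\item[$(ii)$] For every $\zeta\in\Qbar\setminus\Q$, the number of roots of $\beta$ in $\zeta+\Z$, counted with multiplicity, is even. In particular, if $\deg\beta$ is even, then $\beta$ is a product of two polynomials of equal degree in $\Q[x]$.
\end{enumerate}
\end{theo}

Part $(i)$ is a precise form of one direction of the first conjecture. Part $(ii)$ proves the ``only if'' half of the second one in even degree. It also shows that the ``if'' half is false: no $\alpha$ gives factorial reduction when $\beta(x)=(x^2+1)(x^2+2)$.

\bigskip

Here is the idea behind Theorem~\ref{thmain}. We cut $[0,N]$ into a large but fixed number $k$ of blocks. Inside a block, all the coefficients are determined by a few consecutive ones, at the cost of some new denominators. The point is that a single integer accounts for these new denominators in all the blocks. Its logarithm is $O(N\rho(N)/k+N)$, where $\rho$ is a sum of logarithms of $p$-adic radii. On the other hand, the method of D.~V. and G.~V.~Chudnovsky \cite{chud} gives a lower bound of order $N\rho(N)$ for the joint height. If $k$ is large, the few chosen coefficients must therefore carry a fixed proportion of that height.

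We introduce $\rho$ in \S\ref{secradii} and prove the lower bound in \S\ref{secchud}. These two sections are quantitative versions of known arguments, for which see \cite{andre1,dgs,lepetit}. The estimates inside a block are obtained in \S\ref{sectame} and \S\ref{secproof}, and the latter section completes the proof of Theorem~\ref{thmain}. We deduce Theorem~\ref{thlin} and its corollaries in \S\ref{seccor}, and Theorem~\ref{thcf} in \S\ref{seccf}.

\section{Generic radii of a holonomic series}\label{secradii}

In \S\S\ref{secradii}--\ref{sectame} we fix a non-zero holonomic series $g=\sum b_nz^n\in\Q[[z]]$, on which all constants may depend. We put
$$S(N)=h(b_0,\ldots,b_N)=\log\den(b_0,\ldots,b_N)+\log\max(1,|b_0|,\ldots,|b_N|),$$
where $\den$ is the least common denominator.

Let $\theta=z\,d/dz$, and let $\mu$ be the minimal order of a differential equation for $g$. The vector $y={}^t(g,\theta g,\ldots,\theta^{\mu-1}g)=\sum y_nz^n$ has components linearly independent over $\Q(z)$. It satisfies $\theta y=Ay$ for a companion matrix $A\in M_\mu(\Q(z))$. Choose a non-zero $T\in\Z[z]$ of minimal degree such that $B=TA$ has entries in $\Z[z]$, and an integer $t\ge1$ bounding the degrees of $T$ and $B$.

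A prime $p$ is called {\em good} if it does not divide the lowest non-zero coefficient of $T$. We denote by $|\cdot|_p$ the Gauss norm on $\Q(z)$, extended to matrices as the maximum over the entries. For good $p$ we have $|T|_p=1$ and $|A|_p\le1$.

We let $\nabla=\theta-A$ act on columns, and we set
$$\nabla_k=\binom{\nabla}{k}=\frac{z^k}{k!}\Big(\frac d{dz}-\frac Az\Big)^k,\qquad
\theta_k=\binom{\theta}{k}=\frac{z^k}{k!}\frac{d^k}{dz^k},\qquad A_k=\nabla_k(I_\mu).$$
The operators $\theta_k$ preserve $\Z[z]$ and do not increase Gauss norms. Leibniz' rule reads
\begin{equation}\label{eqleib}
\nabla_k(RU)=\sum_{j=0}^k\nabla_j(R)\,\theta_{k-j}(U)
\end{equation}
for matrices $R$, $U$ of compatible sizes. We also have
$$T^{k+1}(\nabla-k)(T^{-k}v)=T\theta v-k(\theta T)v-Bv-kTv.$$
By induction, $k!\,T^k\nabla_k$ preserves $\Z[z]^\mu$, raises degrees by at most $kt$, and preserves $z^n\Q[[z]]^\mu$ for every $n$.

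For good $p$, and for $s\ge1$ and $x\ge1$, define
$$\gamma_p(s)=\log\max_{0\le k\le s}|A_k|_p,\qquad
\delta_p=\max\Big(0,\limsup_{k\to\infty}\frac{\log|A_k|_p}{k}\Big),\qquad
\rho(x)=\sum_{p\le x,\ p\ {\rm good}}\delta_p.$$
Since $|k!A_k|_p\le1$, we have $\gamma_p(s)=0$ for $p>s$, and $\delta_p\le\frac{\log p}{p-1}$. By Mertens' theorem, for every fixed $c>0$,
\begin{equation}\label{eqslow}
\rho(cx)=\rho(x)+O(1).
\end{equation}

We shall use the effective bounds of Dwork and Robba \cite{dr}, in the following form (see \cite[Chapter~IV, \S3]{dgs}).

\begin{prop}[Dwork--Robba]\label{propdr}
Let $G\in M_\mu(\Q(z))$ satisfy $|G|_p\le1$. Put $G_0=I_\mu$, $G_{k+1}=G_k'+G_kG$ and $r=\min(1,\liminf|G_k/k!|_p^{-1/k})$. Then $|G_k/k!|_p\le k^{\mu-1}r^{-k}$ for all $k\ge1$.
\end{prop}

With $G=-{}^tA/z$ we have $A_k=z^k\,{}^tG_k/k!$ and $r=e^{-\delta_p}$. Therefore, for good $p$,
\begin{equation}\label{eqdr}
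\gamma_p(s)\le s\delta_p+(\mu-1)\log s.
\end{equation}

\begin{lem}\label{lemsum}
We have $\sum_{p\ {\rm good}}\gamma_p(s)=s\rho(s)+O(s)$.
\end{lem}

\begin{proof}
Let $p\le s$ be good, and put $\partial=d/dz-A/z$. For the Gauss norm, $\partial$ has operator norm at most $1$. By \eqref{eqleib}, $\partial^s$ has operator norm at most $|s!|_pe^{\gamma_p(s)}$. Hence $|k!A_k|_p\le(|s!|_pe^{\gamma_p(s)})^{\lfloor k/s\rfloor}$. Letting $k\to\infty$ gives
$$s\delta_p\le\gamma_p(s)+\frac{s\log p}{p-1}+\log|s!|_p.$$
By Legendre's formula, the last two terms add up to $\frac{\log p}{p-1}$ times the sum of the digits of $s$ in base $p$. This is at most $\log p+\log s$. Together with \eqref{eqdr} we get $\gamma_p(s)=s\delta_p+O(\log s)$, and there are $O(s/\log s)$ primes $p\le s$.
\end{proof}

\begin{defi}
We say that $g$ is {\em tame} if $A$ has no pole at $0$ and the eigenvalues of $A(0)$ are rational.
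\end{defi}

In other words, the minimal equation of $g$ has at worst a regular singularity at $0$, with rational exponents. The next lemma is essentially Katz' theorem on nilpotent connections \cite{katz}.

\begin{lem}\label{lemkatz}
If $g$ is not tame, then $\rho(x)\gg\log x$ for all large $x$.
\end{lem}

\begin{proof}
It is enough to show that $\delta_p=\frac{\log p}{p-1}$ for a set of primes of positive density. Let $p$ be a good prime with $\delta_p<\frac{\log p}{p-1}$. By \eqref{eqdr} we have $|k!|_pe^{\gamma_p(k)}<1$ for some $k$. Put $F(X)=X(X-1)\cdots(X-k+1)$. Then \eqref{eqleib} shows that the reduction of $F(\nabla)$ modulo $p$ is the zero operator on $\F_p(z)^\mu$.

Assume first that $A$ has a pole at $0$. Apart from finitely many $p$, so does its reduction, which we also denote by $A$. Let $(c_0,\ldots,c_{\mu-1})$ be its last row, and let $|\cdot|$ be the $z$-adic absolute value on $\F_p(z)$. Then $\lambda=\max_i|c_i|^{1/(\mu-i)}>1$ is the largest absolute value of an eigenvalue of $A$. For the norm $\|u\|=\max_{0\le i<\mu}\lambda^{-i}|u_i|$ we have $\|\theta\|\le1$ and $\|A\|\le\lambda$, hence $\|A^k\|=\lambda^k$. Since $\|F(\nabla)-(-A)^k\|\le\lambda^{k-1}$, the operator $F(\nabla)$ is not zero. Thus only finitely many such primes $p$ exist.

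Assume now that $A$ has no pole at $0$. Applying $F(\nabla)$ to constant vectors and putting $z=0$, we obtain $F(-A(0))\equiv0\bmod p$. So the characteristic polynomial of $A(0)$ splits into linear factors modulo $p$. As it has an irrational root, Chebotarev's theorem shows that this fails for a set of primes of positive density.
\end{proof}

\section{A quantitative form of the Chudnovsky theorem}\label{secchud}

The classical theorem assumes that $S(N)=O(N)$. We need an inequality for each $N$, without any such assumption, so we give the proof. It follows \cite{chud}.

\begin{prop}\label{propchud}
There is $c_1>0$ such that $S(N)\ge c_1N\rho(N)-O(N)$.
\end{prop}

We begin with a lemma of Shidlovskii's type.

\begin{lem}\label{lemshid}
There is $c_0$ such that every $\nabla$-stable subspace $W\subsetneq\Q(z)^\mu$ is annihilated by a non-zero row vector with entries in $\Q[z]$ of degree at most $c_0$.
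\end{lem}

\begin{proof}
We may assume that $\nu=\dim W\ge1$. Fix a holomorphic fundamental matrix $Y$ of $\theta Y=AY$ on a small disc. Solving the system induced by $\nabla$ on $W$, we see that $W$ is spanned, over the field of meromorphic functions on a smaller disc, by the columns of $Y\Gamma$ for some $\Gamma\in M_{\mu,\nu}(\C)$.

Let $Z$ be an invertible $\nu\times\nu$ submatrix of $Y\Gamma$, and let $\sigma$ be one of the other rows. The row $\sigma Z^{-1}$ does not depend on the choice of a basis of $W$, so its entries lie in $\Q(z)$. It expresses one coordinate of the vectors of $W$ in terms of $\nu$ others. It remains to bound the degrees of its entries.

By Cramer's rule, each entry is a quotient of two elements of the finite-dimensional $\C$-vector space $V$ spanned by the minors of $Y$. Fix a basis of the $\C(z)$-span of $V$. In this basis, the coordinates of the elements of $V$ are rational functions of bounded degree. If a quotient of two elements of $V$ is a rational function, it equals the quotient of two corresponding coordinates, and so it has bounded degree.
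\end{proof}

\begin{proof}[Proof of Proposition~\ref{propchud}]
Since $S$ is non-decreasing and \eqref{eqslow} holds, we may assume that $N=L+M$, where $M$ is a large integer and $L=2\mu M$. Let $D=\den(b_0,\ldots,b_N)$. For $n\le N$, the vector $Dy_n$ has integer entries bounded by $H=N^\mu e^{S(N)}$.

By Siegel's lemma there is a non-zero $Q\in\Z[z]$, of degree at most $L$ and with coefficients bounded by $(L+1)H$, such that the coefficient of $z^n$ in $Qy$ vanishes for $L<n\le N$. Thus
$$DQy=u+O(z^{N+1}),$$
where $u\in\Z[z]^\mu$ has degree at most $L$ and coefficients bounded by $(L+1)^2H^2$.

Since $\nabla y=0$, we have $\nabla_k(Qy)=\theta_k(Q)y$. If $kt\le M$, then $T^k\nabla_ku$ is a polynomial vector of degree at most $N$, congruent to $DT^k\theta_k(Q)y$ modulo $z^{N+1}$. It therefore has integer coefficients, and
\begin{equation}\label{eqint}
|\nabla_ku|_p\le1\qquad(p\ \mbox{good},\ kt\le M).
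\end{equation}

The matrix $R=(u,\nabla u,\ldots,\nabla^{\mu-1}u)$ is invertible if $M$ is large enough. Otherwise its columns span a proper $\nabla$-stable subspace, and Lemma~\ref{lemshid} gives a non-zero row $\lambda$ of degree at most $c_0$ with $\lambda u=0$. Then $Q\lambda y=O(z^{N+1})$, so $\lambda y=O(z^{M+1})$. But $\lambda y$ is a non-zero element of a fixed finite-dimensional space of power series, so its order at $0$ is bounded.

Put $s=\lfloor M/t\rfloor-\mu$. The polynomial $X^j\binom Xk$ is an integer combination of the $\binom Xi$ with $i\le j+k$. So \eqref{eqint} gives $|\nabla_kR|_p\le1$ for $k\le s$. The matrix $\widetilde R=T^\mu R$ has entries in $\Z[z]$, so that $|R^{-1}|_p\le|\det\widetilde R|_p^{-1}$. Applying \eqref{eqleib} to $A_k=\nabla_k(RR^{-1})$, we obtain
$$\gamma_p(s)\le-\log|\det\widetilde R|_p\qquad(p\ \mbox{good}).$$
The sum of the right-hand sides is at most the logarithm of the content of $\det\widetilde R$. The coefficients of this polynomial are bounded by $N^{O(1)}H^{2\mu}$. By Lemma~\ref{lemsum} we deduce that $s\rho(s)\le2\mu S(N)+O(N)$. Since $s\asymp N$, the proposition follows from \eqref{eqslow}.
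\end{proof}

\section{Denominators of tame series}\label{sectame}

\begin{defi}
A finite set $\calM\subset\N$ is an {\em $\ell$-net of $[0,N]$} if, for every integer $n\in[0,N]$, there are $m,m'\in\calM$ with $n-\ell\le m\le n\le m'\le n+\ell$.
\end{defi}

The aim of this section is the following estimate. What matters is that the last two terms of \eqref{eqtame} are not multiplied by the number of points of $\calM$.

\begin{prop}\label{proptame}
Assume that $g$ is tame. Then $S(N)\ll N(1+\rho(N))$. Moreover there is $w\ge1$ such that, for $1\le\ell\le N$ and every $\ell$-net $\calM$ of $[0,N]$,
\begin{equation}\label{eqtame}
S(N)\le\sum_{m\in\calM}\log\den(b_m,\ldots,b_{m+w-1})+\mu\ell\rho(N)+O(N),
\end{equation}
where the implied constant is independent of $\ell$ and $\calM$.
\end{prop}

We shall use an elementary fact several times. Let $v$ be a $p$-adic valuation on $\Qbar$, let $\xi\in\Qbar$, let $\kappa\ne0$ be an integer, and let $J$ be a non-empty set of at most $\ell$ consecutive integers. Then
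\begin{equation}\label{eqap}
\sum_{j\in J}v(\kappa j+\xi)\le\max_{j\in J}v(\kappa j+\xi)+v(\kappa^\ell\ell!).
\end{equation}
Indeed, if the maximum is attained at $j_0$, then $v(\kappa j+\xi)\le v(\kappa(j-j_0))$ for $j\ne j_0$, and the product of these numbers $j-j_0$ divides $\ell!$.

\medskip

Assume from now on in this section that $g$ is tame, so that $T(0)\ne0$. Let $e_1,\ldots,e_\mu$ be the eigenvalues of $A(0)$, with multiplicity. The $T(0)e_i$ are rational eigenvalues of the integer matrix $B(0)$, so they are integers. Fix an integer $w\ge t$ with $w>\max|e_i|$. Fix also $c\ge\mu$ such that $|T(0)(j-e_i)|\le cN$ whenever $N\ge1$ and $0\le j\le2N+w$. Put
$$\Lambda_p=cN\ \mbox{ if }p\le cN,\qquad\Lambda_p=1\ \mbox{ otherwise}.$$

For $m=0$, the next lemma is a rough form of the bounds of Christol and Dwork at a regular singular point \cite{cd}. We need it uniformly in $m$.

\begin{lem}\label{lemblock}
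Let $p$ be good, and let $0\le m\le N$, $1\le\ell\le N$ and $m\le n\le m+\ell$. Then
$$|b_n|_p\le\Lambda_p^{\mu+1}\,e^{\gamma_p(\mu\ell)}\max_{0\le i<w}|b_{m+i}|_p.$$
\end{lem}

\begin{proof}
Put $m_1=m+w$. We may assume that $m_1\le n<m_1+\ell$. Let $u=\sum_{j\ge m_1}y_jz^j$. We have
$$T\nabla u=-(T\theta-B)(y-u).$$
The left-hand side is $O(z^{m_1})$. On the right-hand side, the coefficients of degree at least $m_1$ are integer combinations of the entries of the $y_j$ with $m_1-t\le j<m_1$. Since $T$ is invertible in $\Z_p[[z]]$, all coefficients of $\nabla u$ have $p$-adic absolute value at most $\max_{0\le i<w}|b_{m+i}|_p$.

We now recover $u$ from $\nabla u$. On $z^j\Q[[z]]^\mu/z^{j+1}\Q[[z]]^\mu$, the operator $\nabla$ acts as $j-A(0)$. By the Cayley--Hamilton theorem, $\prod_i(\nabla-j+e_i)$ acts there as zero. Hence the polynomials
$$\Phi(X)=\prod_{i=1}^\mu\ \prod_{j=m_1}^{m_1+\ell-1}\frac{j-e_i-X}{j-e_i},\qquad\Psi(X)=\frac{1-\Phi(X)}X$$
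satisfy $\Phi(\nabla)u=O(z^{m_1+\ell})$, that is,
\begin{equation}\label{eqinv}
u=\Psi(\nabla)\nabla u+O(z^{m_1+\ell}).
\end{equation}

Let $x\in\Z_p$. Since $e_i\in\Z_p$, we have $\prod_j(j-e_i-x)\in\ell!\,\Z_p$. On the other hand $|j-e_i|_p\ge\Lambda_p^{-1}$, so \eqref{eqap} gives $|\prod_j(j-e_i)|_p\ge|\ell!|_p\Lambda_p^{-1}$. Therefore $|\Phi(x)|_p\le\Lambda_p^\mu$. Taking finite differences, we can write $\Phi=1+\sum_{k=1}^{\mu\ell}\varphi_k\binom Xk$ with $|\varphi_k|_p\le\Lambda_p^\mu$. Then
$$\Psi(X)=-\sum_{k=1}^{\mu\ell}\frac{\varphi_k}k\binom{X-1}{k-1}$$
is bounded by $\Lambda_p^{\mu+1}$ on $\Z_p$, because $k\le cN$. Taking finite differences again, we get
$$\Psi(\nabla)=\sum_{k<\mu\ell}\psi_k\nabla_k\qquad\mbox{with }|\psi_k|_p\le\Lambda_p^{\mu+1}.$$

Finally, $T^jA_j$ is a polynomial matrix, so the Taylor coefficients of $A_j$ are bounded by $|A_j|_p$. By \eqref{eqleib}, for $k<\mu\ell$ the operator $\nabla_k$ multiplies the $p$-adic supremum of the coefficients of a power series by at most $e^{\gamma_p(\mu\ell)}$. We conclude with \eqref{eqinv}, since $b_n$ is the first entry of $y_n$.
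\end{proof}

\begin{proof}[Proof of Proposition~\ref{proptame}]
Write $T=\sum T_jz^j$ and $B=\sum B_jz^j$. For $n\ge w$ we have
$$(T_0n-B_0)y_n=\sum_{j=1}^t\big(B_j-(n-j)T_j\big)y_{n-j}.$$
The integer matrix on the left has determinant $\prod_i(T_0n-T_0e_i)\ne0$, and its inverse has entries $O(1/n)$. This gives $|b_n|\le e^{O(n)}$. By \eqref{eqap}, it also gives $|b_n|_p\le e^{O(n)}$ for each fixed $p$. So the archimedean place and the finitely many bad primes contribute $O(N)$ to $S(N)$.

For good $p$, Lemma~\ref{lemblock} gives
$$\max_{n\le N}\log^+|b_n|_p\le\max_{m\in\calM}\ \max_{0\le i<w}\log^+|b_{m+i}|_p+\gamma_p(\mu\ell)+(\mu+1)\log\Lambda_p.$$
We sum over $p$. By Chebyshev's estimate, $\sum_p\log\Lambda_p=O(N)$. By Lemma~\ref{lemsum} and \eqref{eqslow}, $\sum_p\gamma_p(\mu\ell)\le\mu\ell\rho(N)+O(N)$. This proves \eqref{eqtame}. The same computation with $m=0$ and $\ell=N$ proves the first assertion.
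\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{secproof}

\subsection{Reduction to rational coefficients}\label{ssecred}

Let $\omega_1,\ldots,\omega_q$ be a basis over $\Q$ of a Galois number field containing all the $a_n$. Write $a_n=\sum_i\omega_ia_n^{(i)}$ with $a_n^{(i)}\in\Q$. Each $a_n^{(i)}$ is a fixed linear combination of the conjugates of $a_n$. Hence $\sum a_n^{(i)}z^n$ is holonomic, and $h(a_n^{(i)})\le qh(a_n)+O(1)$.

Assume that the theorem holds for these series, with polynomials $P_i$. Put $P=\prod P_i$. Then
$$h(b_0,\ldots,b_N)\le\sum_{i=1}^qh\big(P_i(0)a_0^{(i)},\ldots,P_i(N)a_N^{(i)}\big)+O(\log N).$$
For each $N$, it suffices to apply the theorem to an index $i$ for which the term on the right is largest.

So we assume from now on that $a_n\in\Q$. We also assume that $\sum a_nz^n$ is not a polynomial, since that case is trivial.

\subsection{Choice of the polynomial $P$}

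There is a recurrence
\begin{equation}\label{eqrec}
R_0(n)a_n+\cdots+R_r(n)a_{n+r}=0\qquad(n\ge0)
\end{equation}
with $r\ge1$ and $R_i\in\Z[x]$, such that $\Delta=R_0R_r$ has degree $d\ge1$. Write $\Delta=\kappa\prod_{j=1}^d(x-\xi_j)$. Choose an integer $e\ge0$ such that $|\xi_i-\xi_j|\le2e$ for all $i,j$, and put
$$P(x)=\prod_{|i|\le e}\Delta(x+i),\qquad b_n=P(n)a_n.$$
The series $g=\sum b_nz^n$ is non-zero and holonomic, and we use for it the notation of \S\ref{secradii}.

The following lemma is our substitute for Proposition~\ref{proptame} when $g$ is not tame. We run the recurrence in both directions and take a greatest common divisor, as Abramov does to bound denominators of rational solutions \cite{abramov}.

\begin{lem}\label{lemtwo}
Put $D_m=\den(a_m,\ldots,a_{m+r-1})$. For every $\ell\ge1$ there is an integer $\Omega_\ell\ge1$, with $\log\Omega_\ell=O(\ell\log2\ell)$, such that
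$$\Omega_\ell\ {\rm lcm}(D_m,D_{m'})\ b_n\in\Z$$
whenever $m,n,m'\in\N$ satisfy $n-\ell\le m\le n\le m'\le n+\ell$.
\end{lem}

\begin{proof}
By \eqref{eqrec} and induction, both $\Delta(m)\cdots\Delta(n-1)D_ma_n$ and $\Delta(n)\cdots\Delta(m'-1)D_{m'}a_n$ are integers. Hence $UD_mb_n$ and $VD_{m'}b_n$ are integers, where
$$U=\prod_{e<i\le\ell}\Delta(n-i),\qquad V=\prod_{e<i\le\ell}\Delta(n+i).$$
It is thus enough to find a suitable multiple $\Omega_\ell$ of $\gcd(U,V)$ that does not depend on $n$. We may assume that $\ell>e$.

The numbers $\eta_j=\kappa\xi_j$ are algebraic integers, and $\kappa^{d-1}\Delta(x)=\prod_j(\kappa x-\eta_j)$. For every integer $k>2e$, the product $\Theta(k)=\prod_{j,j'}(\kappa k+\eta_j-\eta_{j'})$ is a non-zero rational integer, and $\log|\Theta(k)|=O(\log2k)$. We take
$$\Omega_\ell=\Big|\kappa^\ell\,\ell!\prod_{2e<k\le2\ell}\Theta(k)\Big|^d.$$

Let $v$ be a $p$-adic valuation on $\Qbar$. Let $\lambda_\pm$ be the maximum of $v(\kappa(n\pm i)-\eta_j)$ over $e<i\le\ell$ and $1\le j\le d$. By \eqref{eqap},
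$$v(U)\le d\big(\lambda_-+v(\kappa^\ell\ell!)\big),\qquad v(V)\le d\big(\lambda_++v(\kappa^\ell\ell!)\big).$$
Suppose that $\lambda_-$ is attained at $(i,j)$ and $\lambda_+$ at $(i',j')$. Subtracting the two corresponding numbers eliminates $n$, and gives
$$\min(\lambda_-,\lambda_+)\le v\big(\kappa(i+i')+\eta_j-\eta_{j'}\big)\le v\big(\Theta(i+i')\big).$$
Therefore $\min(v(U),v(V))\le v(\Omega_\ell)$, as required.
\end{proof}

\subsection{An upper bound valid in all cases}

\begin{prop}\label{propnet}
We have
\begin{equation}\label{equp}
S(N)\ll N\big(1+\rho(N)\big).
\end{equation}
Moreover there are $w\ge1$ and $c_2>0$ such that, for $N$ large, $1\le\ell\le N$ and every $\ell$-net $\calM$ of $[0,N]$,
\begin{equation}\label{eqnet}
S(N)\le\sum_{m\in\calM}\ \sum_{0\le i<w}h(a_{m+i})+c_2\ell\rho(N)+O(N),
\end{equation}
uniformly in $\ell$ and $\calM$.
\end{prop}

\begin{proof}
If $g$ is tame, this follows from Proposition~\ref{proptame}, because the denominator of $b_n$ divides that of $a_n$.

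Assume that $g$ is not tame. Then $\log N\ll\rho(N)$ for large $N$, by Lemma~\ref{lemkatz}. Choose $w\ge r$ such that $R_r$ has no integer root $\ge w-r$. Then \eqref{eqrec} determines every $a_n$ with $n\ge w$ from the $r$ preceding terms. This gives $S(N)=O(N\log N)$, hence \eqref{equp}. It also gives
$$|b_n|\le N^{O(\ell)}\max_{0\le i<w}|a_{m+i}|\qquad(m\le n\le m+\ell,\ n\le N).$$
By Lemma~\ref{lemtwo}, $\den(b_0,\ldots,b_N)$ divides $\Omega_\ell\prod_{m\in\calM}D_m$. Combining these two facts, we obtain
$$S(N)\le\sum_{m\in\calM}h(a_m,\ldots,a_{m+w-1})+O(\ell\log N),$$
and \eqref{eqnet} follows.
\end{proof}

\subsection{Conclusion}

Fix an integer $k\ge\max(5,16c_2/c_1)$, where $c_1$ comes from Proposition~\ref{propchud}. For large $N$, put
$$N'=\lfloor N/2\rfloor,\qquad L=\lfloor N/k\rfloor,\qquad K=\lfloor L/w\rfloor.$$
Let $X$ be the $K$-th largest of the numbers $h(a_0),\ldots,h(a_N)$, counted with multiplicity. At least $K$ of these numbers are $\ge X$, and at most $K-1$ are $>X$.

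For $0\le j<k$, the interval $[jL,(j+1)L)$ contains $K$ disjoint blocks of $w$ consecutive integers. On one of these blocks, say the one starting at $m_j$, we have $h(a_n)\le X$ throughout. The set $\{0,m_0,\ldots,m_{k-1}\}$ is a $2L$-net of $[0,N']$, and $2L\le N'$. By Proposition~\ref{propchud} and \eqref{eqnet},
$$c_1N'\rho(N')-O(N)\le S(N')\le kwX+2c_2L\rho(N')+O(N).$$
Our choice of $k$ ensures that $2c_2L\le c_1N'/2$. Using \eqref{eqslow}, we deduce that $N\rho(N)\ll X+N$. Then \eqref{equp} gives $S(N)\ll X+N$. Since $K\gg N$, Theorem~\ref{thmain} is proved. \qed

\medskip

The proof shows more precisely that, for rational coefficients,
$$h(b_0,\ldots,b_N)+N\asymp N\big(1+\rho(N)\big),$$
and that $h(a_n)+N$ has this same order of magnitude for a positive proportion of the integers $n\le N$.

\section{Series of small height}\label{seccor}

\begin{proof}[Proof of Theorem~\ref{thlin}]
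Clearly $(i)$ implies $(ii)$. Assume $(ii)$. For every large $N$, one of the $N/C$ integers $n$ given by Theorem~\ref{thmain} belongs to the set of density $1$. So $h(b_0,\ldots,b_N)=O(N)$, which is $(iii)$. Finally $(iii)$ implies $(i)$, since $h(a_n)\le h(P(n)a_n)+O(\log n)$ as soon as $P(n)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordef}]
Write the differential operator as $\sum_{j\ge0}z^jQ_j(\theta)$, where the $Q_j$ have algebraic integer coefficients and $Q_0\ne0$ is the indicial polynomial. The Taylor coefficients $t_n$ of a power series solution satisfy $\sum_jQ_j(n-j)t_{n-j}=0$. The roots of $Q_0$ are rational, so the primes dividing a denominator of $t_0,\ldots,t_N$ are at most $cN$, for some constant $c$. In both cases of the corollary, the same is true of $a_0,\ldots,a_N$.

The series $\sum a_nz^n$ is holonomic in both cases, so Theorem~\ref{thlin} provides $P$ such that $\sum P(n)a_nz^n$ is a $G$-function. For $n\le N$ with $P(n)\ne0$, the power of a prime $p$ dividing $P(n)$ is at most $N^{O(1)}$. Dividing by $P(n)$ therefore increases the logarithm of the common denominator by at most $\sum_{p\le cN}O(\log N)=O(N)$. Hence $\sum a_nz^n$ is a $G$-function.
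\end{proof}

\begin{proof}[Proof of Corollary~\ref{corgap}]
Assume $(ii)$, and let $h(a_n)=o(n\log n)$. By Theorem~\ref{thmain}, $\sum P(n)a_nz^n$ is a $G$-function in Siegel's sense. So it is a $G$-function, and $h(a_n)=O(n)$.

Conversely, assume $(i)$, and let $g=\sum b_nz^n\ne0$ be a $G$-function in Siegel's sense. As in \S\ref{ssecred}, we may assume that $b_n\in\Q$. Proposition~\ref{propchud} gives $\rho(N)=o(\log N)$, so $g$ is tame by Lemma~\ref{lemkatz}. By $(i)$ we have $h(b_n)=O(n)$, and Corollary~\ref{cordef} applies.
\end{proof}

\section{Polynomial continued fractions}\label{seccf}

In this section we prove Theorem~\ref{thcf}. We use the following result of Fischler and Rivoal \cite[Theorem~2 of the arXiv version]{fr}.

\begin{prop}[Fischler--Rivoal]\label{propfr}
Let $\sum u_nz^n$ and $\sum v_nz^n$ be $G$-functions with rational coefficients. Assume that $v_n\ne0$ for all large $n$ and that $u_n/v_n$ has a finite limit. Then this limit is of the form $F(1)/G(1)$, where $F$ and $G$ are $G$-functions with rational coefficients and radius of convergence $>1$.
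\end{prop}

\begin{proof}[Proof of Theorem~\ref{thcf}]
Let $p_{-1}=q_0=1$, $p_0=\alpha(0)$ and $q_{-1}=0$, and put
$$U_n=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix},\qquad
M(x)=\begin{pmatrix}0&\beta(x)\\1&\alpha(x)\end{pmatrix},$$
so that $U_n=U_{n-1}M(n)$. We have $\alpha\ne0$, for otherwise $q_n=0$ for all odd $n$. For large $n$, the convergents $x_n=p_n/q_n$ satisfy
$$\frac{q_{n-1}q_n}{\det U_n}=\frac1{x_{n-1}-x_n},\qquad
\frac{q_{n+1}}{q_n}=\alpha(n+1)\,\frac{x_{n-1}-x_n}{x_{n-1}-x_{n+1}}.$$
By assumption, these numbers and $x_n$ have height $O(n)$.

For an invertible $2\times2$ matrix $U$, put $\calA(U)=(U\otimes U)/\det U$. The map $\calA$ is multiplicative. The above formulas show that every entry of $\calA(U_n)$ has height $O(n)$. These entries are holonomic sequences, since $\det U_n=(-1)^n\beta(1)\cdots\beta(n)$. By Theorem~\ref{thlin}, there is a non-zero $P\in\Z[x]$ such that all entries of
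$$E_n=P(n)\calA(U_n)$$
are the coefficient sequences of $G$-functions. Two of these entries are $P(n)p_nq_n/\det U_n$ and $P(n)q_n^2/\det U_n$, and their quotient is $x_n$. So $(i)$ follows from Proposition~\ref{propfr}.

\medskip

Let us prove $(ii)$. Let $\calR\subset\Q(x)$ be the ring of rational functions whose finite poles are all rational. It is noetherian, and it acts on sequences considered for large $n$. By Proposition~\ref{propchud} and Lemma~\ref{lemkatz}, a non-zero $G$-function with rational coefficients is tame. Its coefficient sequence thus satisfies a recurrence whose leading coefficient has only rational roots. Hence the forward shifts of each entry of $E_n$ span a finitely generated $\calR$-module. By noetherianity, so do the forward shifts of the matrix sequence $E_n$ itself. There are therefore $r\ge1$ and $\tau_0,\ldots,\tau_{r-1}\in\calR$ such that $E_{n+r}=\sum_{j<r}\tau_j(n)E_{n+j}$ for all large $n$.

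For $k\ge0$ put
$$X_k(x)=M(x+1)\cdots M(x+k),\qquad C_k(x)=P(x+k)\calA(X_k(x)).$$
We have $E_{n+k}=\calA(U_n)C_k(n)$, and $\calA(U_n)$ is invertible. So the following identity of rational matrices holds for all $k\ge0$:
\begin{equation}\label{eqck}
C_{k+r}(x)=\sum_{j<r}\tau_j(x+k)\,C_{k+j}(x).
\end{equation}

Let $\zeta\in\Qbar\setminus\Q$. After translating it by an integer, we may assume that $\beta(\zeta+j)\ne0$ for all integers $j\le r$. Then $C_0,\ldots,C_{r-1}$ have no pole at $\zeta$. Neither do the functions $\tau_j(x+k)$, so by \eqref{eqck} no $C_k$ has a pole at $\zeta$. For large $k$ we have $P(\zeta+k)\ne0$, and thus $\calA(X_k)$ has no pole at $\zeta$.

Let $o$ be the least order of vanishing at $\zeta$ of an entry of $X_k$. The square of that entry, divided by $\det X_k$, is an entry of $\calA(X_k)$. Hence ${\rm ord}_\zeta\det X_k\le2o$. The opposite inequality is obvious, so ${\rm ord}_\zeta\det X_k$ is even. For large $k$, this order is the number of roots of $\beta$ in $\zeta+\Z$.

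Finally, two distinct roots of an irreducible polynomial in $\Q[x]$ never differ by an integer. So the monic irreducible factors of $\beta$ of degree at least $2$ can be grouped in pairs of integer translates of each other. If $\deg\beta$ is even, the number of linear factors is even too, and we pair them arbitrarily. Taking one factor from each pair splits $\beta$ into two polynomials of equal degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abramov} S.~A.~Abramov, Rational solutions of linear difference and $q$-difference equations with polynomial coefficients, {\em Programming and Computer Software} {\bf21} (1995), 273--278.

\bibitem{andre1} Y.~Andr\'e, {\em $G$-functions and Geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{andre2} Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique I, {\em Ann. of Math.} {\bf151} (2000), 705--740.

\bibitem{bcnz} J.~P.~Bell, S.~Chen, K.~D.~Nguyen, U.~Zannier, D-finiteness, rationality, and height III: multivariate P\'olya--Carlson dichotomy, arXiv:2306.02590.

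\bibitem{bnz1} J.~P.~Bell, K.~D.~Nguyen, U.~Zannier, D-finiteness, rationality, and height, {\em Trans. Amer. Math. Soc.} {\bf373} (2020), 4889--4906.

\bibitem{bnz2} J.~P.~Bell, K.~D.~Nguyen, U.~Zannier, D-finiteness, rationality, and height II: lower bounds over a set of positive density, arXiv:2205.02145.

\bibitem{bendavid} N.~Ben David, G.~Nimri, U.~Mendlovic, Y.~Manor, C.~De la Cruz Mengual, I.~Kaminer, On the connection between irrationality measures and polynomial continued fractions, arXiv:2111.04468.

\bibitem{cd} G.~Christol, B.~Dwork, Effective $p$-adic bounds at regular singular points, {\em Duke Math. J.} {\bf62} (1991), 689--720.

\bibitem{chud} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions, Lecture Notes in Math. {\bf1135}, Springer, 1985, 9--51.

\bibitem{cilleruelo} J.~Cilleruelo, The least common multiple of a quadratic sequence, {\em Compos. Math.} {\bf147} (2011), 1129--1150.

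\bibitem{dgs} B.~Dwork, G.~Gerotto, F.~J.~Sullivan, {\em An Introduction to $G$-Functions}, Annals of Math. Studies {\bf133}, Princeton, 1994.

\bibitem{dr} B.~Dwork, P.~Robba, Effective $p$-adic bounds for solutions of homogeneous linear differential equations, {\em Trans. Amer. Math. Soc.} {\bf259} (1980), 559--577.

\bibitem{elimelech} R.~Elimelech, O.~David, C.~De la Cruz Mengual, R.~Kalisch, W.~Berndt, M.~Shalyt, M.~Silberstein, Y.~Hadad, I.~Kaminer, Algorithm-assisted discovery of an intrinsic order among mathematical constants, arXiv:2308.11829.

\bibitem{fr} S.~Fischler, T.~Rivoal, On the values of $G$-functions, {\em Comment. Math. Helv.} {\bf89} (2014), 313--341; arXiv:1103.6022.

\bibitem{katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem, {\em Publ. Math. IH\'ES} {\bf39} (1970), 175--232.

\bibitem{lepetit} G.~Lepetit, Le th\'eor\`eme d'Andr\'e--Chudnovsky--Katz au sens large, {\em North-West. Eur. J. Math.} {\bf7} (2021).

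\bibitem{siegel} C.~L.~Siegel, \"Uber einige Anwendungen diophantischer Approximationen, {\em Abh. Preuss. Akad. Wiss.} (1929), no.~1.

\end{thebibliography}

\noindent Keywords: $G$-functions, Holonomic sequences, Weil height, Continued fractions.

\bigskip

\noindent MSC 2020: 11G50, 11J91, 12H25, 11J70.

\end{document}
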